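\documentclass[oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RBM}{\operatorname{RBM}}
\newcommand{\cost}{\operatorname{cost}}

\title{\sc Hierarchical Models as Marginals of\\ Nearly Minimal Restricted Boltzmann Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
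We study how many hidden variables a restricted Boltzmann machine needs in order to approximate all distributions of a hierarchical model on $v$ binary variables. Counting parameters gives a lower bound, and we show that this bound is asymptotically sharp. For the $k$-interaction model the minimal number is $(1+O(k^{-1/5}))\frac{1}{v+1}\sum_{j\leq k}\binom{v}{j}$, uniformly in $v\geq k$. For universal approximation it is $2^v/(v+1)+O(v^{14})$, so that only a polynomial additive term is left undetermined. Mont\'ufar and Rauh obtained $O(2^v\log(v)/v)$, and their theorem combined with the best known Tur\'an systems gives $(8+o(1))2^v/v$.
\end{abstract}

\section{Introduction}

Take a collection of $v$ binary random variables. A hierarchical model prescribes which groups of them may interact, that is, which monomials may occur in the logarithm of their joint distribution. Interactions of large groups can also be produced indirectly, by coupling the variables in pairs to hidden variables and summing those out. A restricted Boltzmann machine (RBM) is a model of this kind in which every coupling joins a visible to a hidden variable.

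Each hidden variable of an RBM carries $v+1$ parameters. We ask how many of them can be used to set interaction weights to arbitrary values. Locally all of them can, since the RBM always has the expected dimension~\cite{MM17}. But a model of full dimension may still miss an open set of distributions, as the RBM with three visible and two hidden variables does~\cite{MM15}.

Younes~\cite{Younes} controlled one interaction with each hidden variable. Mont\'ufar and Rauh~\cite{MR} controlled a whole star of interactions $B\cup\{i\}$, $i\notin B$, and thereby turned the question into a covering problem. Their universal approximation bound exceeds the parameter count by a logarithmic factor; see also the review~\cite{Review}. Better coverings~\cite{CEK,Pikhurko,GKPW} reduce this factor to $8+o(1)$, but no covering by stars can reduce it below $2-o(1)$. Here we reach the factor $1+o(1)$, both for universal approximation and for the $k$-interaction model whenever $k\to\infty$.

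Our starting point is the description by Cueto, Morton and Sturmfels~\cite{CMS} of an RBM with large weights. Each hidden variable then contributes an affine function on a half-space of the cube. They used Hamming balls as half-spaces to obtain dimension formulas. To pass from dimension to approximation, one has to cancel the large function about which the model has been linearized. For feedforward networks this can be done with a second copy of the network, at the price of a factor two~\cite{MT}. The hidden variables of an RBM all enter with the same sign, so that no copy can be subtracted. We instead choose the half-spaces in such a way that the large function is simple and can be cancelled with few hidden variables.

\medskip
Section~\ref{sec:prelim} fixes notation and reviews the known bounds. Section~\ref{sec:softplus} develops the cancellation argument. Section~\ref{sec:interaction} applies it to $k$-interaction models, and Section~\ref{sec:universal} gives a finer construction for universal approximation. Section~\ref{sec:conclusions} lists what remains open. Two auxiliary proofs are in Appendix~\ref{sec:proofs}.

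\section{Preliminaries}
\label{sec:prelim}

We define the two families of models and the quantity to be estimated. Constants implied by $O(\cdot)$ are absolute, and $\log$ has base $e$.

\subsection{Interaction Models}

Let $V$ be a set of cardinality $v$, and write $x_A=\prod_{i\in A}x_i$ for $A\subseteq V$. Let $\Pcal_k$ be the space of functions on $\{0,1\}^V$ spanned by the $x_A$ with $|A|\leq k$. Its dimension is $\sum_{j=0}^k\binom vj$. We write $\Acal=\Pcal_1$ for the affine functions. The \emph{$k$-interaction model} $\Ecal_k$ consists of the distributions proportional to $\exp(E)$ with $E\in\Pcal_k$. The closure of $\Ecal_v$ contains all distributions on $\{0,1\}^V$.

\subsection{Restricted Boltzmann Machines}

Let $f(s)=\log(1+e^s)$ be the soft-plus function. After summing out $h$ hidden binary variables, the model $\RBM_{v,h}$ consists of the distributions proportional to $\exp(F)$, with a free energy
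\begin{equation}
F=\ell_0+f(\ell_1)+\dots+f(\ell_h),\qquad \ell_0,\dots,\ell_h\in\Acal.
\label{eq:free}
\end{equation}
For a linear space $\Wcal$ of functions, let $\cost(\Wcal)$ be the least $h$ such that every element of $\Wcal$ is a limit of functions~\eqref{eq:free}. Free energies can be added, so $\cost(\Wcal+\Wcal')\leq\cost(\Wcal)+\cost(\Wcal')$.

\subsection{Problem and Previous Results}

Let $h^*(v,k)$ be the least $h$ for which the closure of $\RBM_{v,h}$ contains $\Ecal_k$. Then $h^*(v,k)\leq\cost(\Pcal_k)$. The set $\RBM_{v,h}$ is the image of an orthant of dimension $(h+1)(v+1)-1$ under a rational map. It is therefore semialgebraic, and its closure has at most that dimension. This gives the familiar lower bound
\begin{equation}
h^*(v,k)\geq\frac{1}{v+1}\sum_{j=0}^k\binom vj-1.
\label{eq:lower}
\end{equation}

Let $D(v,j)$ be the least size of a family of $(j-1)$-subsets of $V$ such that each $j$-subset contains one of them. Such families are called Tur\'an systems. The sets avoiding a fixed element form one, so
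\begin{equation}
D(v,j)\leq\binom{v-1}{j-1}=\frac jv\binom vj.
\label{eq:simple}
\end{equation}
The best earlier upper bounds that we know come from the following two results.
\begin{itemize}
\item Mont\'ufar and Rauh~\cite{MR} proved $h^*(v,k)\leq\sum_{j=2}^kD(v,j)$ and deduced $h^*(v,v)\leq\frac{2(\log(v)+1)}{v+1}2^v-1$. This superseded the bound $2^{v-1}-1$ of~\cite{MA}.
\item Gao, Kuang, Pikhurko and Wang~\cite{GKPW}, improving on~\cite{Pikhurko}, proved $D(v,j)\leq\frac4{j+1}\binom v{j-1}$.
\end{itemize}
For $k\to\infty$ the resulting bound is at least $4-o(1)$ times~\eqref{eq:lower}, and for $k=v$ it is $(8+o(1))2^v/v$. Moreover, $D(v,j)\geq\binom vj/(v-j+1)$ implies $\sum_{j=2}^vD(v,j)\geq(2-o(1))2^v/v$. Theorems~\ref{thm:interaction} and~\ref{thm:universal} below match~\eqref{eq:lower} asymptotically.

\section{Soft-plus Units with Large Weights}
\label{sec:softplus}

Adapting a term from~\cite{CMS}, we call an affine function without zeros on the cube a \emph{slicing}. A finite family $\bfL$ of slicings has a \emph{tangent space} and an \emph{offset},
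\begin{equation*}
\Tcal(\bfL)=\sum_{\ell\in\bfL}\one_{\ell>0}\,\Acal,\qquad G(\bfL)=\sum_{\ell\in\bfL}\max\{0,\ell\}.
\end{equation*}
Once the offset can be cancelled, the entire tangent space is available.

\begin{lemma}
\label{lem:cancel}
If a linear space $\Wcal$ contains $G(\bfL)$, then $\cost(\Wcal+\Tcal(\bfL))\leq\cost(\Wcal)+|\bfL|$.
\end{lemma}

\begin{proof}
Let $\psi\in\Wcal$, and let $\alpha_\ell\in\Acal$ for $\ell\in\bfL$. Since $f(s)-\max\{0,s\}\to0$ as $|s|\to\infty$,
\begin{equation*}
\big(\psi-tG(\bfL)\big)+\sum_{\ell\in\bfL}f(t\ell+\alpha_\ell)\;\longrightarrow\;\psi+\sum_{\ell\in\bfL}\one_{\ell>0}\,\alpha_\ell\qquad(t\to\infty).
\end{equation*}
For every $t$ the first bracket lies in $\Wcal$. Hence the left side is a limit of free energies with $\cost(\Wcal)+|\bfL|$ units, and so is the right side.
\end{proof}

Our first application extends the star coverings of~\cite{MR}. For $j\geq2$, call a function \emph{$j$-admissible} if it has degree at most $j-1$ and is of the form $g=\one_Z\,x_T$. Here $T\subseteq V$, and $Z$ is the set of solutions in the cube of a system of affine equations that involves at most $j-2$ variables in total. The system may be empty. Let $D^*(v,j)$ be the least number of $j$-admissible functions $g_1,g_2,\ldots$ with $\Pcal_{j-1}+\sum_i g_i\Acal=\Pcal_j$. Monomials of degree $j-1$ are admissible, so $D^*(v,j)\leq D(v,j)$.

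\begin{lemma}
\label{lem:layers}
We have $\cost(\Pcal_k)\leq\sum_{j=2}^kD^*(v,j)$.
\end{lemma}

\begin{proof}
Let $g=\one_Zx_T$ be $j$-admissible. A generic combination of the equations, suitably scaled, is an affine function $\lambda$ of at most $j-2$ variables with $\lambda=0$ on $Z$ and $|\lambda|>v+1$ on the rest of the cube. The slicing $\ell=\lambda+\frac12-\sum_{i\in T}(1-x_i)$ satisfies
\begin{equation*}
\one_{\ell>0}=\one_{\lambda>0}+g,\qquad\max\{0,\ell\}=\one_{\lambda>0}\,\ell+\tfrac12g.
\end{equation*}
As $\one_{\lambda>0}\Acal\subseteq\Pcal_{j-1}$, its offset lies in $\Pcal_{j-1}$, and its tangent space equals $g\Acal$ modulo $\Pcal_{j-1}$. Lemma~\ref{lem:cancel} gives $\cost(\Pcal_j)\leq\cost(\Pcal_{j-1})+D^*(v,j)$. Finally, $\cost(\Pcal_1)=0$.
\end{proof}

By~\eqref{eq:simple}, it follows that $\cost(\Pcal_2)\leq v-1$ and that the space of all functions of $b$ given variables has cost at most $2^b$. Functions of a linear form with small integer range are cheap as well. For symmetric functions, a result of this type is due to Martens et al.~\cite{Martens}.

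\begin{lemma}
\label{lem:ridge}
Let $\lambda_1,\dots,\lambda_m\in\Acal$ take values in $\{0,\dots,L\}$ on the cube. The space spanned by $\Pcal_2$ and all functions $\psi\circ\lambda_i$, with $\psi$ arbitrary, has cost at most $v-1+mL$.
\end{lemma}

\begin{proof}
The slicings $\lambda_i-t+\frac12$, $t=1,\dots,L$, have offset $\lambda_i^2/2\in\Pcal_2$. Their tangent space contains the functions $\one_{\lambda_i\geq t}$. Apply Lemma~\ref{lem:cancel} with $\Wcal=\Pcal_2$.
\end{proof}

\begin{example}
\label{ex:hamming}
Let $v=2^r-1$ and let $C$ be the Hamming code, whose balls of radius one partition the cube. As in~\cite{CMS}, take the slicings $\frac32-\sum_i|x_i-c_i|$, $c\in C$. Each ball is an affine basis, so the tangent space contains all functions. The offset is $\frac12+\one_C$. The dual code has $v$ non-zero words, each of weight $(v+1)/2$. Thus $\one_C$ is a combination of a constant and $v$ parities of $(v+1)/2$ variables. Lemmas~\ref{lem:cancel} and~\ref{lem:ridge} yield
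\begin{equation*}
\frac{2^v}{v+1}-1\;\leq\;h^*(v,v)\;\leq\;\frac{2^v}{v+1}-1+\frac{v(v+3)}2.
\end{equation*}
For $v=15$ the two bounds are $2047$ and $2182$, while the upper bound tabulated in~\cite{MR} is $6642$. For $v=31$ they are $67{,}108{,}863$ and $67{,}109{,}390$, against $504{,}141{,}876$.
\end{example}

\section{Interactions of Bounded Order}
\label{sec:interaction}

In this section we estimate $D^*(v,j)$. Put $s_i=2x_i-1$. The quotient $R_j=\Pcal_j/\Pcal_{j-1}$ has the basis $s_A=\prod_{i\in A}s_i$, $|A|=j$. In the graded algebra $\bigoplus_jR_j$, the product $s_As_B$ is $s_{A\cup B}$ for disjoint sets and zero otherwise. The class $\bar g\in R_j$ of a polynomial $g$ of degree $j$ is its \emph{top form}. We write $R_j(X)$ for the span of the $s_A\in R_j$ with $A\subseteq X$. Functions $g_i$ of degree $j-1$ \emph{generate} any subspace of $\sum_i\bar g_iR_1$.

Monomials lose efficiency in two ways. One of them generates only $v-j+1$ dimensions, and the spaces generated by different ones overlap. Part~(b) of the next lemma will remove the first loss and part~(a) the second.

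\begin{lemma}
\label{lem:flats}
Let $M\subseteq V$.
\begin{itemize}
\item[(a)] Let $|M|$ be odd and $u\in\{\pm1\}^M$. The set $\{u,-u\}$ is defined by linear equations in $(s_i)_{i\in M}$. The top form of its indicator is a non-zero multiple of $\sum_{i\in M}u_is_{M\setminus i}$.
\item[(b)] Let $M=B\sqcup\{z,z'\}$, where $B\neq\emptyset$ is split into two halves of equal size. There is a set defined by linear equations in $(s_i)_{i\in M}$ whose indicator $g$ has the following properties. Its degree is $|B|$, the monomial $s_B$ occurs in $\bar g$, and $s_{M\setminus i}-s_{M\setminus r}\in\bar gR_1(M)$ whenever $i$ and $r$ lie in the same half.
\end{itemize}
\end{lemma}

\begin{proof}
With $u_I=\prod_{i\in I}u_i$, the indicator of a point $u\in\{\pm1\}^M$ is
\begin{equation}
\delta_u=2^{-|M|}\sum_{I\subseteq M}u_Mu_I\,s_{M\setminus I}.
\label{eq:delta}
\end{equation}
For (a), the equations are $u_is_i=u_ls_l$ for $i,l\in M$. In $\delta_u+\delta_{-u}$ the terms with $I=\emptyset$ cancel, and those with $|I|=1$ double.

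For (b), let $\sigma_i=1$ on one half and $\sigma_i=-1$ on the other, and take the equations
\begin{equation*}
\sum_{i\in B}s_i=(|B|-2)s_z,\qquad\sum_{i\in B}\sigma_is_i=-2s_{z'}.
\end{equation*}
A solution with $s_z=1$ has $s_i=-1$ for exactly one $i\in B$, and then $s_{z'}=\sigma_i$. Call this point $u^i$. The solution set is $\{\pm u^i:i\in B\}$, and $u^i_M=-\sigma_i$. Since $|M|$ is even, the coefficient of $s_{M\setminus I}$ in $g$ is zero for odd $|I|$ and equals $-2^{1-|M|}\sum_i\sigma_iu^i_I$ for even $|I|$. The last sum is $0$ for $I=\emptyset$ and $|B|$ for $I=\{z,z'\}$. This proves the first two properties.

Evaluating on the solution set shows that $\frac12(s_r-s_i)g=\delta_{u^i}-\delta_{-u^i}-\delta_{u^r}+\delta_{-u^r}$. If $\sigma_i=\sigma_r$, then by~\eqref{eq:delta} the coefficient of $s_{M\setminus l}$ in this function is $2^{1-|M|}\sigma_i(u^r_l-u^i_l)$. Hence $\frac12(s_r-s_i)\bar g=2^{2-|M|}\sigma_i(s_{M\setminus i}-s_{M\setminus r})$.
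\end{proof}

We use (b) to build a nearly uniform fractional covering on most of the variables. On the others we use (a) with random signs, as in a random linear erasure code, to make the covering integral. Keeping a block of variables to deal with what a random choice has missed is a device from the constructions in~\cite{CEK,Pikhurko}.

We need two standard facts. A binomial or hypergeometric variable $\xi$ satisfies
\begin{equation}
\Pr\big(|\xi-\mathbb E\xi|\geq\epsilon\,\mathbb E\xi\big)\leq2\exp(-\epsilon^2\,\mathbb E\xi/3),\qquad0<\epsilon\leq1;
\label{eq:tail}
\end{equation}
see~\cite[Corollary~2.3 and Theorem~2.10]{JLR}. By Erd\H{o}s and Spencer~\cite{ES}, for $q<m$ an $m$-set has a family of at most $\frac{1+\log(q+1)}{q+1}\binom mq$ subsets of size $q+1$ such that every $q$-subset lies in one of them.

\begin{proposition}
\label{prop:layer}
For $2\leq j\leq2v/3$ we have $D^*(v,j)\leq(1+O(j^{-1/5}))\frac1v\binom vj$.
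\end{proposition}

\begin{proof}
By~\eqref{eq:simple} we may assume that $j$ is large. Put $\epsilon=j^{-1/5}$. Call a proportion \emph{negligible} if it is $O(\exp(-cj^{1/10}))$ for an absolute constant $c>0$.

\smallskip\noindent\textbf{Splitting the variables.}
Partition $V$ into $X_-,X_0,X_+,Y$ with $|X_-|=|X_+|=|Y|=m=\lceil\epsilon v\rceil$. Let $X=V\setminus Y$ and $n=|X|$. Then $R_j=\bigoplus_{p+q=j}R_p(X)R_q(Y)$.

By~\eqref{eq:simple}, for $q\geq1$ and a $p$-set $A\subseteq X$, the space $s_AR_q(Y)$ is generated by at most $j/m\leq j^{6/5}/v$ monomials per dimension. The same holds for $R_j(X)$. Spaces of these kinds that make up a negligible proportion of $\dim R_j$ can therefore be generated by $O(\epsilon)\frac1v\binom vj$ monomials. By~\eqref{eq:tail}, this takes care of all summands with $|q-jm/v|>\epsilon jm/v$.

Fix one of the other pairs $(p,q)$ and put $\beta=p/n$. Then
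\begin{equation*}
\epsilon j/2\leq q<m,\qquad\beta\leq0.7,\qquad\beta m\geq\epsilon j/2.
\end{equation*}
Since $n=(1-O(\epsilon))v$, it suffices to find $(1+O(\epsilon))\frac1n\binom np\binom mq$ admissible functions which generate $R_p(X)R_q(Y)$ once the spaces $s_AR_q(Y)$ are added for a negligible proportion of the sets $A$.

\smallskip\noindent\textbf{A fractional covering on $X$.}
Give $s_A$ the weight $|A\cap X_+|-|A\cap X_-|$. A function $g$ of degree $p-1$ in the variables $X$ \emph{reaches} $A$ if $\bar gR_1(X)$ contains $s_A$ plus a combination of monomials of smaller weight.

A \emph{configuration} is a $(p+1)$-set $C\subseteq X$ with $|C\cap X_+|\geq7$, together with a pair $\{z,z'\}\subseteq C\cap X_-$. The number of configurations is at most
\begin{equation}
\binom m2\binom{n-2}{p-1}=(1+O(\epsilon))\frac{m^2}2\beta(1-\beta)\binom np.
\label{eq:configs}
\end{equation}
Given a configuration, add two or three elements of $C\cap X_+$ to $C\cap X_0$ to obtain a set $B$ of even size. Split $B$ into equal halves that both meet $X_+$. Let $M=B\cup\{z,z'\}$, and multiply the indicator from Lemma~\ref{lem:flats}(b) by $x_{C\setminus M}$. The resulting function $g$ has degree $p-1$, and its equations involve $|M|\leq p-3$ variables.

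The monomials of $\bar g$ are of the form $s_{C\setminus I}$ with $I\subseteq M$ and $|I|=2$. The one with $I=\{z,z'\}$ occurs, and it is the only one of largest weight. So $g$ reaches $(C\setminus\{z,z'\})\cup\{l\}$ for each $l\in X_0\setminus C$. It also reaches $C\setminus i$ for each $i\in C\cap X_0$, by means of $s_{C\setminus i}-s_{C\setminus r}$ with $r\in X_+$ in the same half as $i$.

Call a $p$-set $A\subseteq X$ \emph{typical} if $|A\cap X_-|$ and $|A\cap X_+|$ are both within $\epsilon\beta m$ of $\beta m$. By~\eqref{eq:tail}, all but a negligible proportion are typical. The number of configurations whose function reaches a typical $A$ is at least
\begin{align*}
&|A\cap X_0|\binom{|X_-\setminus A|}2+|X_0\setminus A|\binom{|A\cap X_-|}2\\
&\qquad\geq(1-O(\epsilon))\frac{nm^2}2\big(\beta(1-\beta)^2+(1-\beta)\beta^2\big)=(1-O(\epsilon))\frac{nm^2}2\beta(1-\beta).
\end{align*}
In view of~\eqref{eq:configs}, the function of a uniformly random configuration reaches $A$ with probability at least $\gamma=(1-O(\epsilon))\,n/\binom np$.

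\smallskip\noindent\textbf{Pieces on $Y$.}
Let $d$ be the least odd integer with $d\geq\sqrt j$. A \emph{piece} is a pair $M'\subseteq C'\subseteq Y$ with $|M'|=d$ and $|C'|=q+1$. Its \emph{members} are the sets $C'\setminus i$, $i\in M'$. Take an Erd\H{o}s--Spencer family and assign each $q$-subset of $Y$ to a set $C'$ of the family containing it. Divide the sets assigned to each $C'$ into groups of $d$, filling up the last group with other $q$-subsets of $C'$. Every $q$-set is then a member of one of at most
\begin{equation*}
\Big(\frac1d+\frac{1+\log(q+1)}{q+1}\Big)\binom mq=\frac{1+O(\epsilon)}d\binom mq
\end{equation*}
pieces. For each piece identify $M'$ with $\{1,\dots,d\}$, and for $u\in\{\pm1\}^d$ put $\phi_u=\one_{\{u,-u\}}x_{C'\setminus M'}$. By Lemma~\ref{lem:flats}(a), $\bar\phi_u$ is a non-zero multiple of $\sum_iu_is_{C'\setminus i}$.

\smallskip\noindent\textbf{The random choice.}
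Let $L=\lceil(1+3\epsilon)d/\gamma\rceil$. Choose $L$ configurations, with functions $g_1,\dots,g_L$, and $L$ vectors $u^1,\dots,u^L\in\{\pm1\}^d$, all uniformly and independently. Say that $A$ is \emph{served} if the vectors $u^t$ for which $g_t$ reaches $A$ span $\RR^d$.

For typical $A$, by~\eqref{eq:tail}, there are at least $(1+\epsilon)d$ such indices $t$, except with probability $2e^{-\epsilon^2d/3}$. A subspace of $\RR^K$ of dimension $i$ contains at most $2^i$ sign vectors. So a random $d\times K$ sign matrix has dependent rows with probability at most $2^{d-K}$. Thus a typical $A$ is unserved with probability at most $2e^{-\epsilon^2d/3}+2^{-\epsilon d}$. Fix a choice for which the proportion of unserved sets is negligible.

Take the products $g_t\phi_{u^t}$, for all $t$ and all pieces. They have degree $j-1$, and their equations involve at most $(p-3)+(q+1)=j-2$ variables. So they are admissible, and there are at most $(1+O(\epsilon))\frac1n\binom np\binom mq$ of them.

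Let $\mathcal I$ be the space that they generate, plus the spaces $s_AR_q(Y)$ for unserved $A$. We show $s_AR_q(Y)\subseteq\mathcal I$ for every $A$, by induction on the weight. Suppose that $A$ is served, and fix a piece. If $g_t$ reaches $A$, then $\mathcal I$ contains $(s_A+\text{terms of smaller weight})\bar\phi_{u^t}$. By induction it contains $s_A\bar\phi_{u^t}$. These vectors $u^t$ span $\RR^d$, so $\mathcal I$ contains $s_As_{A'}$ for each member $A'$ of the piece. Every $q$-subset of $Y$ is a member of some piece, which completes the induction.
\end{proof}

Summing over the degrees gives our first main result.

\begin{theorem}
\label{thm:interaction}
There is an absolute constant $C$ such that, for all $2\leq k\leq v$,
\begin{equation*}
\frac1{v+1}\sum_{j=0}^k\binom vj-1\;\leq\;h^*(v,k)\;\leq\;\frac{1+Ck^{-1/5}}{v+1}\sum_{j=0}^k\binom vj.
\end{equation*}
\end{theorem}

\begin{proof}
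The lower bound is~\eqref{eq:lower}. Lemma~\ref{lem:layers}, Proposition~\ref{prop:layer} and~\eqref{eq:simple} give
\begin{equation*}
h^*(v,k)\leq\frac{\dim\Pcal_k}v+O\Big(\frac1v\sum_{j=1}^kj^{-1/5}\binom vj\Big)+\sum_{2v/3<j\leq k}\binom vj.
\end{equation*}
For $j\leq\lceil k/2\rceil$ the binomial coefficients are non-decreasing, while $j^{-1/5}$ decreases. By Chebyshev's sum inequality, these $j$ contribute $O(k^{-1/5})\dim\Pcal_k$ to the middle sum. The larger $j$ obey the same bound, because for them $j^{-1/5}=O(k^{-1/5})$. The last sum is at most $2^{v+1}e^{-v/54}$ by~\eqref{eq:tail}, and it is empty unless $\dim\Pcal_k\geq2^{v-1}$. Finally, $1/v\leq(1+1/k)/(v+1)$.
\end{proof}

\section{Universal Approximation}
\label{sec:universal}

For $k=v$ the error in Theorem~\ref{thm:interaction} is still exponentially large. We now make it polynomial for all $v$, as Example~\ref{ex:hamming} does when a perfect code exists. Throughout this section $v$ is sufficiently large, and
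\begin{equation*}
n=\lceil\log_2(v^3\log v)\rceil,\quad r=\lceil3\log_2n\rceil,\quad b=n+2r+2,\quad a=v-b,\quad N=2^{n-1}.
\end{equation*}
Thus $2^b=v^{3+o(1)}$ and $2^r=v^{o(1)}$. Write the cube as $\XX\times\YY$ with $\XX=\{0,1\}^a$ and $\YY=\{0,1\}^b$. Addition in $\XX$ is modulo two, and $e_1,\dots,e_a$ are the unit vectors. The \emph{fibre} over $c\in\XX$ is $\{c\}\times\YY$. The function $\delta_c\otimes\psi$ equals $\psi(y)$ on this fibre and zero elsewhere. For $S\subseteq\YY$, let $\Vcal_S$ be the space of functions supported in $\XX\times S$.

The plan is to order $\YY$ by a linear function. A slicing then accounts for $b+1$ points in one fibre and for one point in each of the $a$ neighbouring fibres. We first need an order in which many short intervals affinely span $\RR^b$.

\begin{lemma}
\label{lem:order}
There are a linear function $\lambda\colon\YY\to\{0,\dots,2^b-1\}$ and an integer $t_0$ such that the \emph{blocks} $B_i=\lambda^{-1}\{t_0+2i,\,t_0+2i+1\}$, $0\leq i<N$, have the following properties.
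\begin{itemize}
\item[(a)] Both levels of each block are non-empty, and $|B_i|\leq2^{2r+3}$. At least $2^n$ points lie below all blocks, and at least one lies above all blocks.
\item[(b)] Call a block \emph{good} if its lower level affinely spans a hyperplane. There is an index $p\in[N/3,2N/3]$ such that, in every interval of indices containing $p$, more than half of the blocks are good.
\end{itemize}
\end{lemma}

\begin{lemma}
\label{lem:simplex}
For every non-empty finite set $S\subseteq\RR^b$ there is an affine function $\alpha$ without zeros on $S$ such that $\{y\in S:\alpha(y)>0\}$ is an affine basis of the affine hull of $S$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{sec:proofs}. Note that a good block affinely spans $\RR^b$. The next proposition treats one side of the block $B_p$.

\begin{proposition}
\label{prop:sweep}
Order $\YY$ by an injective, integer-valued linear function $\mu$ whose values differ by less than $4^b$. Let $W_0>W_1>\dots>W_J$ be disjoint intervals, called \emph{windows}, each affinely spanning $\RR^b$. Let $Q\sqcup E$ be the set of points below $W_0$, with $W_1,\dots,W_J\subseteq Q$. Assume that $|Q|\geq10v^3$, that $J\geq2|Q|/v$, and that for $1\leq t\leq J$ at most $at/2$ points of $Q$ lie in or above $W_t$. Then there is a family $\bfL$ of slicings such that
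\begin{itemize}
\item[(a)] $|\bfL|\leq2^a(|Q|+b+1)/(v+1)+1$;
\item[(b)] $\Tcal(\bfL)+\Vcal_E$ contains $\Vcal_Q$ and all $\delta_c\otimes(\alpha\one_{W_0})$, where $c\in\XX$ and $\alpha$ is affine on $\YY$;
\item[(c)] $G(\bfL)$ lies in a space of cost $O(v^{14})$.
\end{itemize}
\end{proposition}

\begin{proof}
\textbf{A single slicing.}
Scan a window $W$ downwards, keeping each point that is not in the affine hull of the higher points of $W$. This gives a set $\Sigma_W$ of $b+1$ points. Let $y^\circ$ be the lowest of them and $y^\bullet$ the second lowest, and put $\tau=\max\mu(W)$. For a \emph{centre} $c\in\XX$ and \emph{targets} $y_1,\dots,y_a\in\YY$, define the slicing
\begin{equation*}
\ell(x,y)=\tau+\tfrac12-\mu(y)-\sum_{i=1}^a\kappa_i|x_i-c_i|,\qquad\kappa_i=\tau-\mu(y_i).
\end{equation*}
It is \emph{plain} if all targets lie below $W$. It is \emph{tilted} in direction $l$ if $y_l=y^\bullet$ and all other targets lie below $W$. In both cases the $\kappa_i$ are positive integers.

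Write $\equiv_y$ for equality at all points $(x,y')$ with $y'\geq y$. For every $i$,
\begin{equation}
|x_i-c_i|\,\one_{\ell>0}\;\equiv_{y_i}\;\delta_{(c+e_i,\,y_i)}.
\label{eq:token}
\end{equation}
For $y\in\Sigma_W$, let $\alpha_y$ be an affine function on $\YY$ that is $1$ at $y$ and $0$ at the higher points of $W$. Then
\begin{equation}
\alpha_y\one_{\ell>0}\;\equiv_y\;
\begin{cases}
\delta_{(c,y)}+\delta_{(c+e_l,\,y)},&\text{if $\ell$ is tilted and }y\in\{y^\circ,y^\bullet\},\\
\delta_{(c,y)},&\text{otherwise.}
\end{cases}
\label{eq:settle}
\end{equation}

We keep count as follows. A plain slicing \emph{settles} the points of $\{c\}\times\Sigma_W$ and sends one \emph{token} to each fibre $c+e_i$. A token stands for a target that is yet to be chosen. A tilted slicing settles $\{c\}\times(\Sigma_W\setminus\{y^\circ\})$ and the points $(c+e_l,y^\bullet)$ and $(c+e_l,y^\circ)$. It sends one token to each fibre $c+e_i$ with $i\neq l$. The \emph{supply} of a fibre is the number of its settled points plus the number of tokens it receives. Tilting moves one unit of supply from $c$ to $c+e_l$.

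\smallskip\noindent\textbf{Choosing the centres.}
A \emph{layer} on $C\subseteq\XX$ uses one window and has a plain slicing for each centre in $C$. A \emph{full} layer, with $C=\XX$, supplies $v+1$ to every fibre. Let $Z_j=\{c:c_1=\dots=c_j=0\}$. A layer on $Z_j$ has the supply function
\begin{equation}
(v+1)\one_{Z_j}+\sum_{i\leq j}(\one_{Z_j+e_i}-\one_{Z_j}).
\label{eq:partial}
\end{equation}
If $C\cap(C+e_l)=\emptyset$, a \emph{transfer} $(C,l)$ uses two windows. In the first it has a slicing tilted in direction $l$ for each centre in $C$. In the second it has a plain slicing for each centre outside $C$. Replacing a full layer by this transfer keeps the number of slicings and adds $\one_{C+e_l}-\one_C$ to the supply.

By division with remainder, write $|Q|+b+1=m(v+1)+\rho_0$ and $2\rho_{j-1}=\beta_j(v+1)+\rho_j$ for $1\leq j\leq a$. Here $0\leq\rho_j\leq v$ and $\beta_j\in\{0,1\}$. Since $\one_{Z_{j-1}}=\one_{Z_j}+\one_{Z_j+e_j}$, telescoping gives
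\begin{equation}
\rho_0\one_\XX=\sum_{j=1}^a\Big(\beta_j(v+1)\one_{Z_j}+\rho_{j-1}(\one_{Z_j+e_j}-\one_{Z_j})\Big)+\rho_a\one_{Z_a}.
\label{eq:digits}
\end{equation}

Start with $m$ full layers. Add a layer on $Z_j$ for each $j$ with $\beta_j=1$, and one more layer on $Z_a$. For each added layer on $Z_j$, replace $j$ full layers by the transfers $(Z_j+e_i,i)$, $i\leq j$. This cancels the sum in~\eqref{eq:partial}. Also, for each $j$, replace $\rho_{j-1}$ full layers by transfers $(Z_j,j)$. The total number $K$ of transfers is at most $a(a+1)+av\leq2v^2$, whereas $m\geq9v^2$.

By~\eqref{eq:digits}, every fibre now has supply at least $|Q|+b+1$. Summing~\eqref{eq:digits} over $\XX$ gives $\sum_j\beta_j|Z_j|\leq2^a\rho_0/(v+1)$. As $|Z_a|=1$, this proves (a).

The number of windows needed is at most $m+K+a+1\leq2(m-K)\leq J$. Assign $W_0,\dots,W_{m-K-1}$ to the remaining full layers. Assign the next windows to the other layers and to the transfers, using no window twice.

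\smallskip\noindent\textbf{Choosing the targets.}
In each fibre, $b+1$ settled points lie in $W_0$, and the others are distinct points of $Q$. So the fibre receives at least as many tokens as it has unsettled points in $Q$. List these points from the top down. List the tokens by increasing window index, and within a window by direction. Match the two lists in order.

If $W_t$ is in use, the fibre receives at least $a\min\{t,m-K\}\geq at/2$ tokens from $W_0,\dots,W_{t-1}$. By hypothesis, a token from $W_t$ can therefore only be matched with a point below $W_t$. Make this point its target. Unmatched tokens get the lowest point of $\YY$. This defines $\bfL$.

We show that $\delta_{(c,y)}\in\Tcal(\bfL)+\Vcal_E$ for all $c\in\XX$, by upward induction on $y\in Q$. By the induction hypothesis we may work up to $\equiv_y$. Matched points are given by~\eqref{eq:token}. Settled points are given by~\eqref{eq:settle}, except at $y^\bullet$ and $y^\circ$ in the first window of a transfer $(C,l)$. There, let $c\in C$. At $y^\bullet$, equation~\eqref{eq:token} gives $(c+e_l,y^\bullet)$, and then~\eqref{eq:settle} gives $(c,y^\bullet)$. At $y^\circ$, the point $(c,y^\circ)$ is unsettled because $c\notin C+e_l$. It is therefore matched, and then~\eqref{eq:settle} gives $(c+e_l,y^\circ)$.

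Finally, for the slicing with window $W_0$ and centre $c$, the function $\alpha\one_{\ell>0}$ equals $\delta_c\otimes(\alpha\one_{W_0})$ modulo $\Vcal_{Q\cup E}$. This proves (b).

\smallskip\noindent\textbf{The offset.}
Divide $\XX$ into classes according to the positions of the first four ones. A vector with fewer than four ones forms a class by itself. There are at most $v^4$ classes, and each is a subcube obtained by fixing an initial segment of the coordinates.

The matching in a fibre depends only on which of the sets $Z_j$ and $Z_j+e_i$ contain its base point and each of the neighbours of that point. The targets of a centre $c$ are read from the matchings in the fibres adjacent to $c$. Hence, for a given window, whether $c$ is a centre and what its targets are depend only on which sets $Z_j+u$ contain $c$, where $u$ has at most three ones. This information is constant on each class. Indeed, if $c$ has four ones among its first $j$ coordinates, then $c\notin Z_j+u$. Otherwise the class of $c$ determines these $j$ coordinates.

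Fix a window and a class of its centres, with $c_1,\dots,c_j$ fixed and the other coordinates free. The sum of $\max\{0,\ell\}$ over this class is
\begin{equation*}
\sum_{u_{j+1},\dots,u_a\in\{0,1\}}\max\Big\{0,\;\tau+\tfrac12-\Lambda-\sum_{i>j}\kappa_iu_i\Big\},\qquad\Lambda=\mu(y)+\sum_{i\leq j}\kappa_i|x_i-c_i|.
\end{equation*}
This is a function of $\Lambda$, an integer-valued affine function whose values differ by at most $v4^b$. There are at most $2mv^4\leq2v^32^b$ pairs of a window and a class. By Lemma~\ref{lem:ridge}, $G(\bfL)$ lies in a space of cost at most $v+2v^48^b=v^{13+o(1)}$. This proves (c).
\end{proof}

We apply the proposition from both ends of the order and join the two parts with one more family of slicings.

\begin{theorem}
\label{thm:universal}
The least number of hidden variables with which an RBM can approximate every distribution on $\{0,1\}^v$ arbitrarily well satisfies
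\begin{equation*}
\frac{2^v}{v+1}-1\;\leq\;h^*(v,v)\;\leq\;\frac{2^v}{v+1}+O(v^{14}).
\end{equation*}
\end{theorem}

\begin{proof}
The lower bound is~\eqref{eq:lower}. For the upper bound we may assume that $v$ is large. Take $\lambda$ and $p$ from Lemma~\ref{lem:order}. By part~(b) of that lemma, $B_{p-1}$, $B_p$ and $B_{p+1}$ are good.

\smallskip\noindent\textbf{The middle.}
Let $\alpha$ be given by Lemma~\ref{lem:simplex} for the lower level of $B_p$. Add a small positive multiple of $\alpha$ to $\lambda$ and perturb generically. This yields an injective affine function $\nu$ on $\YY$ which refines the order given by $\lambda$, and for which the $b$ highest points of that level are affinely independent. Together with the next higher point they form a $\nu$-interval $\Sigma\subseteq B_p$ that is an affine basis of $\RR^b$.

For $y$ below $\Sigma$ put $F(y)=\{\nu\leq\nu(y)\}$, and for $y$ above $\Sigma$ put $F(y)=\{\nu<\nu(y)\}$. We mark exactly $a$ points of $\YY$:
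\begin{itemize}
\item All points of $B_p\setminus\Sigma$.
\item A set of $|B_{p-1}|-b-1$ points $y\in B_{p-1}$ whose functions $\one_{F(y)}$, together with the affine functions, span all functions on $B_{p-1}$. Such a set exists because the $\one_{F(y)}$, $y\in B_{p-1}$, restrict to a basis, and the affine functions restrict to a space of dimension $b+1$.
\item Likewise $|B_{p+1}|-b-1$ points of $B_{p+1}$, using the functions $1-\one_{F(y)}$.
\item A set $E^+$, either empty or consisting of the highest point of $\YY$, chosen to make the number of marked points above $\Sigma$ even.
\item A set $E^-$ of lowest points of $\YY$, as many as are needed to reach $a$ marked points.
\end{itemize}
By Lemma~\ref{lem:order}(a) this is possible, and $E^-$ and $E^+$ avoid all blocks. List the sets $F(y)$ of the marked points as $F_i=\{\nu<\theta_i\}$, $1\leq i\leq a$, where $\theta_i\notin\nu(\YY)$. For a large number $\theta$, let $\bfL_0$ consist of the slicings
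\begin{equation*}
\ell_c=\theta-\nu(y)-\sum_{i=1}^a(\theta-\theta_i)|x_i-c_i|,\qquad c\in\XX.
\end{equation*}
They satisfy
\begin{equation}
\one_{\ell_c>0}=\delta_c\otimes1+\sum_{i=1}^a\delta_{c+e_i}\otimes\one_{F_i}.
\label{eq:middle}
\end{equation}
Multiplication by $|x_i-c_i|$ isolates the $i$th term of the sum. Hence $\Tcal(\bfL_0)$ contains $\delta_c\otimes\one_{F_i}$ and $\delta_c\otimes1$ for all $c$ and $i$. The offset $G(\bfL_0)$ depends on $y$ alone, so it lies in a space of cost at most $2^b$.

\smallskip\noindent\textbf{The two sides.}
Let $\mu(y)$ be $2^b\lambda(y)$ plus the integer with binary digits $y$. Apply Proposition~\ref{prop:sweep} with $W_0=B_{p-1}$, with $W_1,\dots,W_J$ the good blocks below it, and with $E=E^-$. Denote the set $Q$ by $Q^-$.

We check the hypotheses. By Lemma~\ref{lem:order}(b), $|Q^-|\geq J\geq N/7\geq10v^3$. Also $2|Q^-|/v\leq2^{2r+4}N/v\leq J$. From $B_p$ down to $W_t$ there are $t+2$ good blocks, and hence at most $t+1$ others. So at most $(2t+1)2^{2r+3}\leq at/2$ points of $Q^-$ lie in or above $W_t$.

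We obtain a family $\bfL^-$. The same argument with $-\mu$, $B_{p+1}$ and $E^+$ gives a set $Q^+$ and a family $\bfL^+$. Let $\bfL=\bfL_0\cup\bfL^-\cup\bfL^+$. The unmarked points of $\YY$ are those of $Q^-\cup Q^+$ and $b+1$ points in each of the three middle blocks. Thus $2^b=a+|Q^-|+|Q^+|+3(b+1)$, and
\begin{equation}
|\bfL|\leq2^a+2^a\,\frac{|Q^-|+|Q^+|+2(b+1)}{v+1}+2=\frac{2^v}{v+1}+2.
\label{eq:count}
\end{equation}

\smallskip\noindent\textbf{The tangent space.}
The marked points in $E^\pm$ give $\Vcal_{E^\pm}\subseteq\Tcal(\bfL)$. By Proposition~\ref{prop:sweep}(b), $\Tcal(\bfL)$ then contains $\Vcal_{Q^\pm}$ and, in each fibre, the affine functions on $B_{p-1}$ and on $B_{p+1}$. The marked points in these two blocks give all of $\Vcal_{B_{p\pm1}}$. Those in $B_p$ then give $\Vcal_{B_p\setminus\Sigma}$. So $\Vcal_{\YY\setminus\Sigma}\subseteq\Tcal(\bfL)$.

Let $I$ be the set of indices of the marked points above $\Sigma$. The set $F_i$ contains $\Sigma$ if $i\in I$ and is disjoint from $\Sigma$ otherwise. Every function $\psi$ on $\Sigma$ extends to an affine function on $\YY$. Multiplying~\eqref{eq:middle} by that extension shows that $\Tcal(\bfL)$ contains
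\begin{equation*}
\Big(\delta_c+\sum_{i\in I}\delta_{c+e_i}\Big)\otimes(\psi\one_\Sigma).
\end{equation*}
The map $\delta_c\mapsto\delta_c+\sum_{i\in I}\delta_{c+e_i}$ is diagonal in the basis of characters of $\XX$. Its eigenvalues have the form $1+\sum_{i\in I}\pm1$. They are odd because $|I|$ is even, so the map is invertible. Therefore $\Vcal_\Sigma\subseteq\Tcal(\bfL)$, and $\Tcal(\bfL)=\Pcal_v$.

The offset $G(\bfL)$ lies in a space of cost $2^b+O(v^{14})=O(v^{14})$. Lemma~\ref{lem:cancel} and~\eqref{eq:count} complete the proof.
\end{proof}

\section{Conclusions and Outlook}
\label{sec:conclusions}

Counting parameters predicts, to first order, how many hidden variables an RBM needs for interaction models of large order. For universal approximation the prediction is correct up to a polynomial additive term. This closes the asymptotic gap left in~\cite{MR}.

The exact value of $h^*(v,v)$ remains open. We have not optimized the exponent $14$, and Example~\ref{ex:hamming} shows that it can be lowered to $2$ when $v+1$ is a power of two. By~\eqref{eq:count}, all but two of the extra hidden variables serve only to cancel the offset. A construction that also used their tangent spaces might come much closer to the lower bound.

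Theorem~\ref{thm:interaction} is informative only for large $k$. For small fixed $k$ we claim no improvement over star coverings, and the leading constant of $h^*(v,k)$ as $v\to\infty$ is not determined here. It is also natural to ask for which other families of interactions the parameter count is asymptotically sharp.

\appendix

\section{Proofs}
\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:order}]
Write $y=(u,z,w)\in\{0,1\}^n\times\{0,1\}^r\times\{0,1\}^{r+2}$. Choose $k_1,\dots,k_r$ independently and uniformly from $\{0,\dots,2^n-1\}$. Put $k(z)=\sum_lk_lz_l$, $t_0=(r+1)2^n$, and
\begin{equation*}
\lambda(y)=\sum_{i=0}^{n-1}2^iu_i+k(z)+2^n\sum_{l=1}^{r+2}w_l.
\end{equation*}
Then $0\leq\lambda<(2r+3)2^n\leq2^b$. The $2^n$ points with $z=0$ and $w=0$ lie below all blocks, and the all-ones point lies above them.

Fix $t$ with $t_0\leq t<t_0+2^n$. For every $z$ we have $2^n\leq t-k(z)<(r+2)2^n$. The points of level $t$ with this $z$ are therefore described as follows. The vector $u=u(z)$ consists of the $n$ lowest binary digits of $t-k(z)$. The vector $w$ is arbitrary with $\lfloor(t-k(z))/2^n\rfloor$ ones, and this number lies between $1$ and $r+1$. So the level is non-empty and has at most $2^{2r+2}$ points, which proves (a).

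Suppose that the functions $1,z_1,\dots,z_r,u_0(z),\dots,u_{n-1}(z)$ on $\{0,1\}^r$ are linearly independent. Let $\alpha$ be an affine function vanishing on level $t$. Exchanging a one and a zero in $w$ shows that all $w_l$ have the same coefficient in $\alpha$. After subtracting a multiple of $\lambda-t$, we obtain an affine function of $(u,z)$ that vanishes at all $(u(z),z)$ and hence is zero. Thus the level spans the hyperplane $\lambda=t$.

To estimate the probability of independence, reveal the binary digits of the $k_l$ starting from the lowest. Let $\beta\in\{0,1\}^r$ be the vector of their digits in position $i$. Then
\begin{equation*}
1-2u_i(z)=\gamma(z)(-1)^{\beta\cdot z},
\end{equation*}
where $\gamma(z)\in\{\pm1\}$ is determined by $t$ and the lower digits. As $\beta$ varies, these $2^r$ functions form a basis. At most $1+r+i$ of them can lie in the span of $1,z_1,\dots,z_r,u_0,\dots,u_{i-1}$. So independence fails with probability at most $n(n+r)2^{-r}=O(1/n)$. Fix $k_1,\dots,k_r$ for which only $O(N/n)$ blocks fail to be good.

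We finish with the covering argument of the Hardy--Littlewood maximal inequality. Consider the intervals of indices in which at least half of the blocks are not good. A minimal subfamily with the same union covers each index at most twice. Its total length is thus at most four times the number of blocks that are not good, which is $O(N/n)$. Some $p\in[N/3,2N/3]$ lies outside the union, and this proves (b).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:simplex}]
We use induction on the dimension of the affine hull of $S$. If $S$ is a point, take $\alpha=1$. Otherwise, let $\beta$ be an affine function that is non-negative on $S$ and whose zeros in $S$ form the set $S_0$ of points on a facet of the convex hull of $S$. Let $\alpha_0$ be a function with the required property for $S_0$.

Evaluations at two distinct points are linearly independent functionals on the affine functions. So we may perturb $\alpha_0$, keeping its signs on $S_0$, until the ratios $\alpha_0/\beta$ are distinct on $S\setminus S_0$. Let $T$ be slightly less than the largest ratio. Then $\alpha=\alpha_0-T\beta$ has no zeros on $S$. It is positive exactly on an affine basis of the facet and on one point outside it.
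\end{proof}

\end{document}
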